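\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\step}[2]{\par\smallskip\noindent\textit{Step #1} (#2).\ }
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of asymptotic normality\\ for local estimation of the wave speed}
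\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ziebell's central limit theorem for the augmented
maximum likelihood estimator of a spatially varying wave speed. The stochastic
wave equation is written as a family of independent oscillators. A weak
compactness argument shows that a localised kernel has little energy in any
narrow band of frequencies, and one variance bound then controls both the
observed Fisher information and the bias. The proof needs weaker assumptions
on the domain, the wave speed, the kernel and the initial conditions. It also
shows that the originally stated asymptotic mean must be corrected for general
kernels. The rate and the asymptotic variance are unchanged.
\end{abstract}

\section{Introduction}
\subsection{Motivation}
Consider the stochastic wave equation
\begin{equation}\label{eq:spde}
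\partial_{tt}^2u(t)=A_\vartheta u(t)+\dot W(t),\quad t\in[0,T],
\qquad A_\vartheta z\coloneqq\dv(\vartheta\nabla z),
\end{equation}
on a bounded domain $\Lambda\subset\R^d$, with Dirichlet boundary conditions
and space-time white noise $\dot W$. The wave speed $\vartheta$ is an unknown
function. We want to recover its value at one point from averages of $u$ over
a neighbourhood of size $\delta\to0$, while $T$ stays fixed.

For a constant speed and observed Fourier modes, \citet{LL} obtained
asymptotic normality by treating each mode as a randomly forced oscillator.
Local measurements and the augmented maximum likelihood estimator (MLE) are
due to \citet{AR}, who studied parabolic equations. \citet[Theorem 5.6]{Z}
carried their method over to \eqref{eq:spde} and found the link between the
observed Fisher information and the equipartition of energy. Later work treats
damped equations \cite{TZ} and discrete observations \cite{TTZ}, both with
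constant coefficients. For a spatially varying speed we know of no proof other
than that in \cite{Z}.

That proof works with operator sine functions on growing domains. It uses the
convergence of their spectral resolutions, an asymptotic Riemann-Lebesgue
property, and limits of negative fractional powers, which in turn rest on heat
semigroup estimates from \cite{AR}. We show that none of this is needed. Our
argument stays in the eigenbasis of $A_\vartheta$ on the fixed domain
$\Lambda$, and it uses no information on the size or the spacing of the
eigenvalues.

\subsection{An overview of the main results}
Let $\hat\vartheta_\delta$ be the augmented MLE at $0\in\Lambda$ based on a
kernel $K$. Theorem~\ref{thm:main} states that, as $\delta\to0$,
\begin{equation}\label{eq:clt}
\delta^{-1}\big(\hat\vartheta_\delta-\vartheta(0)\big)\xrightarrow{d}
\mathcal N\left(\mu_K,\frac{4\vartheta(0)\norm K^2}{T^2\norm{\nabla K}^2}\right),
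\end{equation}
where the norms are those of $L^2(\R^d)$ and
\begin{equation}\label{eq:mu}
\mu_K\coloneqq\frac{1}{\norm{\nabla K}^2}
\int_{\R^d}(\nabla\vartheta(0)\cdot x)\,|\nabla K(x)|^2\dd x .
\end{equation}
Every case allowed in \cite{Z} is covered. In addition, $\Lambda$ need not be
convex or smooth, $\vartheta$ need only be $C^1$ near the origin, the initial
conditions need only have finite energy, and no extra conditions arise for
$d=1$.

The statement differs from \cite[Theorem 5.6]{Z} in one respect. The mean
printed there is not $\mu_K$, and it is incorrect for general kernels.
Remark~\ref{rem:bias} gives a counterexample and traces the difference to a
single substitution. The two expressions agree, and vanish, if $K$ is even or
odd or if $\nabla\vartheta(0)=0$.

The proof has three ingredients.
\begin{itemize}
\item Up to negligible terms, the observed Fisher information and the bias are
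time integrals of products of two series $\sum_ka_k\xi_k$ and
$\sum_kb_k\xi_k$ in independent oscillators $\xi_k$. Parseval's identity gives
$\sum_ka_k^2$ and $\sum_ka_kb_k$ exactly (Lemma~\ref{lem:coeff}).
\item The weights $a_k^2$ cannot concentrate in a narrow band of frequencies,
because the Laplacian on $\R^d$ has no square-integrable eigenfunction
(Proposition~\ref{prop:band}).
\item Products of oscillations with distant frequencies have small time
integrals. Hence the two time integrals are asymptotically deterministic
(Proposition~\ref{prop:energy}).
\end{itemize}

The error decomposition and the final martingale argument are those of
\cite{AR,Z}. The oscillator expansion and the constant $T^2/4$ appear in
\cite{LL}. That absence of spectral atoms gives decay on time average is the
idea of Wiener's lemma and the RAGE theorem \cite{RS}; see \citet{Go} for
equipartition in the Ces\`aro sense and \citet[Section 6.1]{Fa} for
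parameter-dependent versions. Proposition~\ref{prop:band} is a qualitative
relative of the spectral cluster bounds of \citet{So}. Its proof tests against
smooth compactly supported functions, as in the criterion of \citet{We} used
in \cite{Z}. We take ideas from these works but invoke none of their results.
Beyond basic Hilbert space theory and It\^o calculus, we use only Wick's
formula and the time change theorem for continuous martingales.

Section~\ref{section:model} sets up the model. Sections~\ref{section:scaling}
and~\ref{section:energy} prove the three ingredients, and
Section~\ref{section:estimation} deduces \eqref{eq:clt}. Two routine
verifications are carried out in Appendix~\ref{section:proofs}.

\section{The model}\label{section:model}
\subsection{Notation}
Let $\Lambda\subset\R^d$ be open and bounded. After a translation, the point of
interest is $0\in\Lambda$, and we put $\vartheta_0\coloneqq\vartheta(0)$.
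Functions on $\Lambda$ are extended by zero. We write $\ip\cdot\cdot$ and
$\norm\cdot$ for the inner product and norm of $L^2(\R^d)$, also for vector
fields. The subscripts $T$ and $\ell^2$ refer to $L^2([0,T])$ and
$\ell^2(\mathbb N)$. Limits are taken as $\delta\to0$, and $\delta$ is always
assumed to be sufficiently small.

\subsection{The SPDE model}
The following two assumptions are in force throughout.

\begin{assumption}[Regularity]\label{ass:theta}
The function $\vartheta\colon\Lambda\to(0,\infty)$ is measurable, bounded and
bounded away from zero. It is continuously differentiable in a neighbourhood
of $0$.
\end{assumption}

\begin{assumption}[Initial]\label{ass:initial}
The initial conditions $u(0)=u_0\in H_0^1(\Lambda)$ and
$\dot u(0)=v_0\in L^2(\Lambda)$ are deterministic.
\end{assumption}

On the domain
$D(A_\vartheta)=\{z\in H_0^1(\Lambda):\dv(\vartheta\nabla z)\in L^2(\Lambda)\}$
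the operator $A_\vartheta$ is self-adjoint and negative definite, with compact
resolvent. So $L^2(\Lambda)$ has an orthonormal basis $(e_k)$ with
\[
A_\vartheta e_k=-\omega_k^2e_k,\qquad 0<\omega_1\le\omega_2\le\dots\to\infty .
\]
Since $\ip{\vartheta\nabla e_j}{\nabla e_k}=\omega_k^2\ip{e_j}{e_k}$, the
vector fields $\omega_k^{-1}\vartheta^{1/2}\nabla e_k$ are orthonormal as well.

\subsection{Well-posedness for the SPDE}
Let $W$ be a cylindrical Wiener process on $L^2(\Lambda)$, so that the
$W_k\coloneqq\ip W{e_k}$ are independent Brownian motions. For $c\in\ell^2$ put
\[
\xi_k(t)\coloneqq\int_0^t\sin(\omega_k(t-s))\dd W_k(s),\qquad
X_c(t)\coloneqq\sum_kc_k\xi_k(t).
\]
The series converges in $L^2(\Omega)$, uniformly in $t\le T$. We take a
progressively measurable version, and note that
\begin{equation}\label{eq:Xbound}
\E\norm{X_c}_T^2\le T^2\norm c_{\ell^2}^2 .
\end{equation}
The solution without noise is
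\[
w(t)\coloneqq\sum_k\Big(\cos(\omega_kt)\ip{u_0}{e_k}
+\frac{\sin(\omega_kt)}{\omega_k}\ip{v_0}{e_k}\Big)e_k .
\]
By Assumption~\ref{ass:initial}, it lies in
$C([0,T];H_0^1(\Lambda))\cap C^1([0,T];L^2(\Lambda))$. The solution of
\eqref{eq:spde} and its velocity, tested against $z\in L^2(\Lambda)$, are
\begin{align}
\ip{u(t)}z&\coloneqq\ip{w(t)}z+\sum_k\omega_k^{-1}\ip z{e_k}\,\xi_k(t),
\label{eq:solution}\\
\ip{v(t)}z&\coloneqq\ip{\dot w(t)}z
+\sum_k\ip z{e_k}\int_0^t\cos(\omega_k(t-s))\dd W_k(s).\notag
\end{align}
This is the Gaussian process solution considered in \cite{Z}, written in the
basis $(e_k)$.

\begin{proposition}[Dynamics]\label{prop:dynamics}
For $z\in D(A_\vartheta)$ these processes have continuous versions, and
\[
\mathrm d\ip{u(t)}z=\ip{v(t)}z\dd t,\qquad
\mathrm d\ip{v(t)}z=\ip{u(t)}{A_\vartheta z}\dd t+\mathrm d\ip{W(t)}z .
\]
\end{proposition}
\noindent The proof is in Appendix~\ref{section:proof-dynamics}.

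\section{Scaling limits}\label{section:scaling}
For $z\in L^2(\R^d)$ set $z_\delta(x)\coloneqq\delta^{-d/2}z(x/\delta)$, so
that $\norm{z_\delta}=\norm z$. Let $h\in H^2(\R^d)$ have compact support. By
Assumption~\ref{ass:theta} and the chain rule, $h_\delta\in D(A_\vartheta)$ and
\begin{equation}\label{eq:scaling}
\delta^2A_\vartheta h_\delta=(A_{\vartheta,\delta}h)_\delta,\qquad
A_{\vartheta,\delta}h\coloneqq\vartheta(\delta\cdot)\Delta h
+\delta(\nabla\vartheta)(\delta\cdot)\cdot\nabla h\to\vartheta_0\Delta h
\end{equation}
in $L^2(\R^d)$. From now on we fix a kernel as follows.

\begin{assumption}[Kernel]\label{ass:kernel}
The function $K\in H^2(\R^d)$ is non-zero and compactly supported.
\end{assumption}

We need two vector fields, whose dependence on $\delta$ we suppress:
\[
F\coloneqq\delta\vartheta\nabla K_\delta,\qquad
G\coloneqq(\vartheta-\vartheta_0)\nabla K_\delta .
\]
Both are supported in a ball of radius $O(\delta)$ about $0$. On that ball
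$|\vartheta-\vartheta_0|=O(\delta)$, and
$\norm{\nabla K_\delta}=\delta^{-1}\norm{\nabla K}$. Hence
$\norm F+\norm G=O(1)$. Their divergences are
$\dv F=\delta A_\vartheta K_\delta$ and
$\dv G=(A_\vartheta-\vartheta_0\Delta)K_\delta$. By \eqref{eq:solution}, the
random parts of $\ip u{\dv F}$ and $\ip u{\dv G}$ are $X_a$ and $X_b$, where
\begin{equation}\label{eq:ab}
a_k\coloneqq\frac{\ip{\dv F}{e_k}}{\omega_k}=-\delta\omega_k\ip{K_\delta}{e_k},
\qquad b_k\coloneqq\frac{\ip{\dv G}{e_k}}{\omega_k}.
\end{equation}

\begin{lemma}[Limits for the coefficients]\label{lem:coeff}
With $\mu_K$ from \eqref{eq:mu},
\[
\norm a_{\ell^2}^2\to\vartheta_0\norm{\nabla K}^2,\qquad
\ip ab_{\ell^2}\to\mu_K\norm{\nabla K}^2,\qquad
\norm b_{\ell^2}=O(1).
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:coeff}]
Parseval's identity and integration by parts give
\begin{align*}
\norm a_{\ell^2}^2&=-\delta\ip{K_\delta}{\dv F}
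=\int_{\R^d}\vartheta(\delta x)|\nabla K(x)|^2\dd x,\\
\ip ab_{\ell^2}&=-\delta\ip{K_\delta}{\dv G}
=\int_{\R^d}\frac{\vartheta(\delta x)-\vartheta_0}{\delta}|\nabla K(x)|^2\dd x,
\end{align*}
and both limits follow by dominated convergence. Since
$b_k=-\ip{\vartheta^{-1/2}G}{\omega_k^{-1}\vartheta^{1/2}\nabla e_k}$, Bessel's
inequality gives $\norm b_{\ell^2}\le\norm{\vartheta^{-1/2}G}=O(1)$.
\end{proof}

The relevant frequencies of $K_\delta$ are of order $\delta^{-1}$. The next
result says that a band of width of order $\delta^{-1/2}$ carries almost none
of its energy, wherever the band is placed.

\begin{proposition}[No concentration in narrow bands]\label{prop:band}
We have
\[
\eta_\delta\coloneqq\sup_{r\ge0}\sum_{k:\,|\omega_k-r|\le\delta^{-1/2}}a_k^2\to0 .
\]
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{prop:band}]
Take any sequences $\delta=\delta_n\to0$ and $r=r_n\ge0$, and let
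$J=\{k:|\omega_k-r|\le\delta^{-1/2}\}$, a finite set. It suffices to show that
$\sum_{k\in J}a_k^2\to0$ along a subsequence. Put
\[
\phi\coloneqq\sum_{k\in J}\ip{K_\delta}{e_k}e_k,\qquad
\psi_n(x)\coloneqq\delta^{d/2}\phi(\delta x),\qquad
\kappa_n\coloneqq\frac1{1+\delta^2r^2}.
\]
Then $\norm{\psi_n}=\norm\phi\le\norm K$, and $\ip{\psi_n}z=\ip\phi{z_\delta}$
for all $z\in L^2(\R^d)$. Along a subsequence, $\psi_n\to\psi$ weakly in
$L^2(\R^d)$ and $\kappa_n\to\kappa\in[0,1]$.

We claim that $\psi=0$. Since $2\delta r\kappa_n\le1$, every $k\in J$ satisfies
\[
\kappa_n\delta^2|r^2-\omega_k^2|
\le\kappa_n\delta^{3/2}(2r+\delta^{-1/2})\le\delta^{1/2}+\delta .
\]
Hence $\norm{\kappa_n\delta^2(A_\vartheta+r^2)\phi}\to0$. For
$h\in C_c^\infty(\R^d)$, \eqref{eq:scaling} and the symmetry of $A_\vartheta$
now yield
\[
\ip{\psi_n}{\kappa_nA_{\vartheta,\delta}h+(1-\kappa_n)h}
=\ip{\kappa_n\delta^2(A_\vartheta+r^2)\phi}{h_\delta}\to0 .
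\]
The left-hand side tends to $\ip\psi{\kappa\vartheta_0\Delta h+(1-\kappa)h}$.
So $\kappa\vartheta_0\Delta\psi+(1-\kappa)\psi=0$ in the sense of
distributions, and the Fourier transform of $\psi$ satisfies
$(1-\kappa-\kappa\vartheta_0|\zeta|^2)\hat\psi(\zeta)=0$ for almost every
$\zeta\in\R^d$. The first factor vanishes only on a null set, which proves the
claim.

Finally, $A_{\vartheta,\delta}K$ converges strongly and $\psi_n\to0$ weakly, so
\[
\sum_{k\in J}a_k^2=-\ip\phi{\delta^2A_\vartheta K_\delta}
=-\ip{\psi_n}{A_{\vartheta,\delta}K}\to0 .\qedhere
\]
\end{proof}

\section{Asymptotic energetic behaviour}\label{section:energy}
By time $t$ the noise has supplied each mode with expected energy $t$, and
$\xi_k(t)^2$ is the potential part of that energy. Equipartition therefore
suggests the time integral $\frac12\int_0^Tt\dd t=T^2/4$. The following result
confirms this for the series $X_a$ and shows that the fluctuations vanish.

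\begin{proposition}[Time-averaged equipartition]\label{prop:energy}
Let $a$ be given by \eqref{eq:ab}, and let $c=c^{(\delta)}$ be deterministic
with $\norm c_{\ell^2}=O(1)$. Then
\[
\ip{X_a}{X_c}_T-\frac{T^2}4\ip ac_{\ell^2}\to0\quad\text{in }L^2(\Omega).
\]
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{prop:energy}]
\step1{Expectation}
By It\^o's isometry,
\[
\E\norm{\xi_k}_T^2=\int_0^T(T-s)\sin^2(\omega_ks)\dd s
=\frac{T^2}4-\frac{\sin^2(\omega_kT)}{4\omega_k^2}.
\]
The $\xi_k$ are independent and centred. Using $\sin^2x\le|x|$ and
$\sum_ka_k^2/\omega_k^2=\delta^2\norm K^2$, we get
\[
\Big|\E\ip{X_a}{X_c}_T-\frac{T^2}4\ip ac_{\ell^2}\Big|
\le\frac T4\sum_k\frac{|a_kc_k|}{\omega_k}
\le\frac T4\,\delta\norm K\norm c_{\ell^2}\to0 .
\]

\step2{Variance}
View $(W_k)$ as one white noise on $S=\mathbb N\times[0,T]$. Then $X_a(t)$ and
$X_c(t)$ are the Wiener integrals of the functions $f_t,g_t\in L^2(S)$ given by
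\[
f_t(j,s)=a_j\sin(\omega_j(t-s))\mathbf 1_{s\le t},\qquad
g_t(k,s)=c_k\sin(\omega_k(t-s))\mathbf 1_{s\le t}.
\]
Wick's formula \cite[Theorem 1.28]{Ja} states that centred, jointly Gaussian
variables satisfy
$\Cov(Z_1Z_2,Z_3Z_4)=\E[Z_1Z_3]\E[Z_2Z_4]+\E[Z_1Z_4]\E[Z_2Z_3]$. Put
$Q(p,q)\coloneqq\int_0^Tf_t(p)g_t(q)\dd t$ for $p,q\in S$. Fubini's theorem and
the Cauchy-Schwarz inequality give
\begin{align*}
\Var\ip{X_a}{X_c}_T
&=\int_{[0,T]^2}\big(\ip{f_t}{f_{t'}}_S\ip{g_t}{g_{t'}}_S
+\ip{f_t}{g_{t'}}_S\ip{g_t}{f_{t'}}_S\big)\dd t\dd t'\\
&=\int_{S^2}\big(Q(p,q)^2+Q(p,q)Q(q,p)\big)\dd p\dd q
\le2\norm Q_{L^2(S^2)}^2 .
\end{align*}
For $p=(j,s)$ and $q=(k,s')$ we have
\[
Q(p,q)=a_jc_k\int_{s\vee s'}^T\sin(\omega_j(t-s))\sin(\omega_k(t-s'))\dd t .
\]
The integrand is half the difference of two cosines with frequencies
$\omega_j-\omega_k$ and $\omega_j+\omega_k$. The integral is therefore at most
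$\min(T,2/|\omega_j-\omega_k|)$ in absolute value. For each $k$ we split the
sum over $j$ according to whether $|\omega_j-\omega_k|\le\delta^{-1/2}$, and
obtain
\begin{align*}
\Var\ip{X_a}{X_c}_T
&\le2T^2\sum_kc_k^2\sum_ja_j^2\min\Big(T^2,\frac4{|\omega_j-\omega_k|^2}\Big)\\
&\le2T^2\norm c_{\ell^2}^2\big(T^2\eta_\delta+4\delta\norm a_{\ell^2}^2\big).
\end{align*}
This tends to zero by Lemma~\ref{lem:coeff} and Proposition~\ref{prop:band}.
\end{proof}

\begin{remark}[Why we average in time]
The route taken in \cite[Proposition 4.5]{Z} is weak convergence of the
rescaled wave group to zero at each fixed time. On a bounded domain this can
fail, because reflected waves may refocus. For $\Lambda=(-\rho,\rho)$ and
$\vartheta\equiv1$ we have $\omega_k=k\pi/(2\rho)$. At $t=4\rho$ the operator
$\exp(it(-A_\vartheta)^{1/2})$ is the identity, and so is each of its
rescalings. Proposition~\ref{prop:energy} is not affected by such times.
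\end{remark}

\section{Estimating the wave speed}\label{section:estimation}
The local measurements are $v_\delta(t)\coloneqq\ip{v(t)}{K_\delta}$, which is
the time derivative of $\ip{u(t)}{K_\delta}$, and
$u_\delta^\Delta(t)\coloneqq\ip{u(t)}{\Delta K_\delta}$. The augmented MLE of
\cite{AR,Z} and the observed Fisher information are
\[
\hat\vartheta_\delta\coloneqq\frac1{I_\delta}\int_0^Tu_\delta^\Delta(t)\dd v_\delta(t),
\qquad I_\delta\coloneqq\int_0^Tu_\delta^\Delta(t)^2\dd t,
\]
with $\hat\vartheta_\delta\coloneqq0$ if $I_\delta=0$. Let
$Y_\delta(t)\coloneqq\ip{u(t)}{\dv G}$, and let
$\overline W\coloneqq\ip W{K_\delta}/\norm K$, a standard Brownian motion.
Proposition~\ref{prop:dynamics} gives
$\mathrm dv_\delta=(\vartheta_0u_\delta^\Delta+Y_\delta)\dd t+\norm K\dd\overline W$.
On $\{I_\delta>0\}$ we therefore have
\begin{equation}\label{eq:error}
\delta^{-1}(\hat\vartheta_\delta-\vartheta_0)
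=\frac{\norm K\,\delta M_\delta+\delta R_\delta}{\delta^2I_\delta},
\end{equation}
with the martingale term
$M_\delta\coloneqq\int_0^Tu_\delta^\Delta\dd\overline W$ and the remaining bias
$R_\delta\coloneqq\ip{u_\delta^\Delta}{Y_\delta}_T$.

\begin{proposition}[Observed Fisher information and remaining bias]\label{prop:IR}
In $L^1(\Omega)$,
\[
\delta^2I_\delta\to\mathcal I\coloneqq\frac{T^2\norm{\nabla K}^2}{4\vartheta_0}>0,
\qquad\delta R_\delta\to\mathcal I\mu_K .
\]
\end{proposition}
\noindent These are the cases $c=a$ and $c=b$ of
Proposition~\ref{prop:energy}, once the negligible terms are removed. This is
done in Appendix~\ref{section:proof-IR}.

\begin{theorem}[Asymptotic normality]\label{thm:main}
Under Assumptions~\ref{ass:theta}, \ref{ass:initial} and~\ref{ass:kernel}, for
every $d\ge1$ and $T>0$,
\[
\delta^{-1}\big(\hat\vartheta_\delta-\vartheta(0)\big)\xrightarrow{d}
\mathcal N\left(\mu_K,\frac{4\vartheta(0)\norm K^2}{T^2\norm{\nabla K}^2}\right),
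\qquad\delta\to0,
\]
where $\mu_K$ is given by \eqref{eq:mu}.
\end{theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
On an enlarged probability space, a continuous local martingale starting at
zero is a Brownian motion evaluated at its quadratic variation
\cite[Chapter V, Theorem 1.7]{RY}. Thus
$\delta M_\delta=B_\delta(\delta^2I_\delta)$ for some Brownian motion
$B_\delta$. By Proposition~\ref{prop:IR}, $\delta^2I_\delta\to\mathcal I$ in
probability. The paths of $B_\delta$ are continuous and their law does not
depend on $\delta$, so $\delta M_\delta-B_\delta(\mathcal I)\to0$ in
probability. Hence $\delta M_\delta\xrightarrow{d}\mathcal N(0,\mathcal I)$.
Moreover, $\mathbb P(I_\delta=0)\to0$. Slutsky's lemma and
Proposition~\ref{prop:IR}, applied to \eqref{eq:error}, give the limit
$\mathcal N(\mu_K,\norm K^2/\mathcal I)$.
\end{proof}

\begin{remark}[The asymptotic mean]\label{rem:bias}
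Write $L(x)\coloneqq\nabla\vartheta(0)\cdot x$. The mean in
\cite[Theorem 5.6]{Z} is expressed through
$\beta^{(0)}=\Delta(LK)-\nabla L\cdot\nabla K=\dv(L\nabla K)$. In this notation
\[
\mu_K=-\frac{\ip K{\beta^{(0)}}}{\norm{\nabla K}^2},
\]
whereas the printed value is, for smooth $K$,
\[
\tilde\mu_K\coloneqq\frac{\ip{\nabla K}{\nabla\beta^{(0)}}}{\norm{\nabla K}^2}
=-\frac{\ip{\Delta K}{\beta^{(0)}}}{\norm{\nabla K}^2}
=-\frac{\int_{\R^d}L(x)(\Delta K(x))^2\dd x}{\norm{\nabla K}^2}.
\]
The last step uses $\ip{\Delta K}{\partial_iK}=0$. Both values vanish if $K$ is
even or odd, as in the simulations of \cite{Z}.

In general they differ. Let $\Lambda$ be a ball, let $\vartheta$ be affine,
non-constant and positive on $\overline\Lambda$, and let $u_0=v_0=0$. Take
$K=K_0(\cdot-y)$, where $K_0\in C_c^\infty(\R^d)$ is odd and non-zero and
$L(y)\ne0$. All assumptions of \cite{Z} hold, but
\[
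\mu_K=L(y),\qquad
\tilde\mu_K=-L(y)\frac{\norm{\Delta K_0}^2}{\norm{\nabla K_0}^2}
\]
have opposite signs. By Theorem~\ref{thm:main}, the printed formula fails
here. The value $L(y)$ is the one to expect: $K_\delta$ is centred at
$\delta y$, and $\vartheta(\delta y)=\vartheta(0)+\delta L(y)$.

The discrepancy enters at one place. Proposition~A.10 of \cite{Z} leads to
$\ip{\nabla K}{\nabla z}$ with $\Delta z=\beta^{(0)}$, which equals
$-\ip K{\beta^{(0)}}$. Proposition~A.11 there has $\beta^{(0)}$ in place of
$z$. So $\mu_K$ is also the value to which the original computation leads.
\end{remark}

\begin{corollary}[Confidence interval]\label{cor:ci}
Suppose in addition that $|\nabla K|$ is an even function. Let
$\alpha\in(0,1)$, and let $q$ be the $(1-\alpha/2)$-quantile of
$\mathcal N(0,1)$. Then the interval with endpoints
\[
\hat\vartheta_\delta\pm\delta q\,|\hat\vartheta_\delta|^{1/2}
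\frac{2\norm K}{T\norm{\nabla K}}
\]
contains $\vartheta(0)$ with probability tending to $1-\alpha$.
\end{corollary}
\begin{proof}[Proof of Corollary~\ref{cor:ci}]
The integrand in \eqref{eq:mu} is odd, so $\mu_K=0$. Theorem~\ref{thm:main}
gives $\hat\vartheta_\delta\to\vartheta(0)$ in probability, and Slutsky's lemma
applies.
\end{proof}

\appendix
\section{Remaining proofs}\label{section:proofs}
\subsection{Well-posedness}\label{section:proof-dynamics}
\begin{proof}[Proof of Proposition~\ref{prop:dynamics}]
For $z=e_k$, the definitions are the variation of constants formula for the
system $\mathrm du_k=v_k\dd t$,
$\mathrm dv_k=-\omega_k^2u_k\dd t+\mathrm dW_k$. By linearity, both equations
hold for $z_n=\sum_{k\le n}\ip z{e_k}e_k$. If $z\in D(A_\vartheta)$, then
$z_n\to z$ and $A_\vartheta z_n\to A_\vartheta z$ in $L^2(\Lambda)$. By It\^o's
isometry, the linear maps $\ip{u(t)}\cdot$, $\ip{v(t)}\cdot$ and
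$\ip{W(t)}\cdot$ from $L^2(\Lambda)$ to $L^2(\Omega)$ are bounded uniformly in
$t\le T$. We may therefore pass to the limit in the integrated equations.
Their right-hand sides provide the continuous versions.
\end{proof}

\subsection{Asymptotics for the augmented MLE}\label{section:proof-IR}
\begin{proof}[Proof of Proposition~\ref{prop:IR}]
\step1{Initial conditions}
The fields $F$ and $G$ are bounded in $L^2$ and supported in a ball
$\{|x|\le C\delta\}$. For $V\in\{F,G\}$, integration by parts and the
Cauchy-Schwarz inequality give
\[
\int_0^T\ip{w(t)}{\dv V}^2\dd t
\le\norm V^2\int_0^T\int_{|x|\le C\delta}|\nabla w(t,x)|^2\dd x\dd t\to0,
\]
because $|\nabla w|^2$ is integrable on $[0,T]\times\Lambda$.

\step2{Reduction to $X_a$ and $X_b$}
Since $\vartheta_0\delta\Delta K_\delta=\dv F-\delta\dv G$, we obtain from
\eqref{eq:solution} and \eqref{eq:ab}
\[
Y_\delta=X_b+\ip w{\dv G},\qquad
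\vartheta_0\delta u_\delta^\Delta=X_a+\ip w{\dv F}-\delta Y_\delta .
\]
By \eqref{eq:Xbound} and Lemma~\ref{lem:coeff}, $X_a$ and $X_b$ are bounded in
$L^2(\Omega\times[0,T])$. By Step~1, $Y_\delta-X_b$ tends to zero in this
space, and hence so does $\vartheta_0\delta u_\delta^\Delta-X_a$. The
Cauchy-Schwarz inequality now shows that
\[
\vartheta_0^2\,\delta^2I_\delta-\ip{X_a}{X_a}_T\to0,\qquad
\vartheta_0\,\delta R_\delta-\ip{X_a}{X_b}_T\to0
\]
in $L^1(\Omega)$. By Proposition~\ref{prop:energy} and Lemma~\ref{lem:coeff},
the two inner products converge in $L^2(\Omega)$ to
$\frac{T^2}4\vartheta_0\norm{\nabla K}^2=\vartheta_0^2\mathcal I$ and
$\frac{T^2}4\mu_K\norm{\nabla K}^2=\vartheta_0\mathcal I\mu_K$, respectively.
\end{proof}

\begin{thebibliography}{12}
\bibitem[Altmeyer and Rei{\ss}(2021)]{AR}
R.~Altmeyer and M.~Rei{\ss}.
Nonparametric estimation for linear SPDEs from local measurements.
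\emph{Ann. Appl. Probab.} 31(1):1--38, 2021.

\bibitem[Fanelli(2014)]{Fa}
F.~Fanelli.
Highly rotating viscous compressible fluids in presence of capillarity effects.
arXiv:1410.8777, 2014.

\bibitem[Goldstein(1970)]{Go}
J.~A. Goldstein.
An asymptotic property of solutions of wave equations. II.
\emph{J. Math. Anal. Appl.} 32:392--399, 1970.

\bibitem[Janson(1997)]{Ja}
S.~Janson.
\emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem[Liu and Lototsky(2008)]{LL}
W.~Liu and S.~V. Lototsky.
Estimating speed and damping in the stochastic wave equation.
arXiv:0810.0046, 2008.

\bibitem[Reed and Simon(1979)]{RS}
M.~Reed and B.~Simon.
\emph{Methods of Modern Mathematical Physics III: Scattering Theory}.
Academic Press, 1979.

\bibitem[Revuz and Yor(1999)]{RY}
D.~Revuz and M.~Yor.
\emph{Continuous Martingales and Brownian Motion}. Springer, third edition, 1999.

\bibitem[Sogge(1988)]{So}
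C.~D. Sogge.
Concerning the $L^p$ norm of spectral clusters for second-order elliptic
operators on compact manifolds.
\emph{J. Funct. Anal.} 77(1):123--138, 1988.

\bibitem[Tiepner et~al.(2026)]{TTZ}
A.~Tiepner, M.~Trabs and E.~Ziebell.
Statistical inference for the stochastic wave equation based on discrete
observations. arXiv:2602.04708, 2026.

\bibitem[Tiepner and Ziebell(2024)]{TZ}
A.~Tiepner and E.~Ziebell.
Parameter estimation in hyperbolic linear SPDEs from multiple measurements.
arXiv:2407.13461, 2024.

\bibitem[Weidmann(1997)]{We}
J.~Weidmann.
Strong operator convergence and spectral theory of ordinary differential
operators. \emph{Univ. Iagel. Acta Math.} 34:153--163, 1997.

\bibitem[Ziebell(2024)]{Z}
E.~Ziebell.
Non-parametric estimation for the stochastic wave equation.
arXiv:2404.18823. Statements and numbering refer to the version of April 2024.
\end{thebibliography}
\end{document}
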